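\documentclass[a4paper, 11pt]{scrartcl}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\DeclareMathOperator{\Orph}{Orph}
\DeclareMathOperator{\out}{out}
\DeclareMathOperator{\lab}{lab}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{defn}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{prob}{Open Problem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}

\title{A quadratic lower bound for the shortest orphans of cellular automata via packings of lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct, for every $q$ divisible by $4$, a non-surjective one-dimensional cellular automaton with $q$ states and range $2$ in which every orphan (Garden of Eden word) has length at least $q^{2}/16$. Thus the quadratic upper bound of Kari, Vanier and Zeume has the right order, and no linear bound holds. Their bound has the right order for every fixed range, and the right exponent for every fixed alphabet.
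\end{abstract}

\section{Introduction}
A (one-dimensional) cellular automaton with $q$ states and range $r\ge 2$ is a map $F:A^{\Z}\to A^{\Z}$ of the form $F(x)_{i}=f(x_{i},\ldots,x_{i+r-1})$, where $A$ is an alphabet with $q$ letters and $f:A^{r}\to A$ is the local rule. A finite word is an \emph{orphan} of $F$ if it occurs in no configuration $F(x)$. By compactness, $F$ has an orphan if and only if it is not surjective. Orphans have been studied since the Garden of Eden theorem of Moore and Myhill \cite{Moore, Myhill}, and a basic question is how long the shortest one can be. We denote by $\Orph(q,r)$ the maximum length of a shortest orphan among the non-surjective cellular automata with $q$ states and range $r$.

The orphans are the words rejected by a nondeterministic automaton with $N=q^{r-1}$ states \cite{Sutner}, so the subset construction gives a bound exponential in $N$. Kari, Vanier and Zeume \cite{KVZ} used linear algebra to reduce it to a quadratic one. For range $2$ this left a gap between $O(q^{2})$ and their examples of length $2q-1$, and they conjectured that the linear bound is the correct one. To our knowledge no superlinear lower bound has been found since. For upper bounds in the related setting of unambiguous automata and codes, see \cite{CC, KM}.

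Our construction has a parallel in Rodaro's bound for the reset words of semisimple synchronizing automata \cite{Rod}. There a zero product is built by annihilating a few elements of a $0$-minimal ideal one after the other. The cost of each is at most the number of classes of images it can visit, and these are counted by a packing number, because images in different classes share at most one state. The result is a product of two factors. We construct an automaton in which a similar product cannot be avoided. Our images are unions of lines of affine planes, which are optimal packings. A line must travel through a long sequence of other lines before it can disappear, and no two lines can do so at the same time. Our main result is the following.

\begin{theorem}\label{theo: main}
Let $q,r\ge 2$. If $q$ is divisible by $4$, then
$$
(q/4)^{2(r-1)}\le \Orph(q,r)\le q^{2(r-1)}.
$$
In particular, $\Orph(q,2)>2q-1$ for all such $q\ge 32$. Moreover, there is an absolute constant $c$ such that, for every $q\ge 2$,
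$$
q^{2r-cr^{2/3}}\le \Orph(q,r)\le q^{2(r-1)}.
$$
\end{theorem}

The lower bounds are new, while the upper bound is that of \cite{KVZ}. Several ingredients have earlier sources. Removing tokens one at a time along a long path is the mechanism of the slowly synchronizing automata with zero of Rystsov and Martyugin \cite{Rys, Mar}. A control track that passes hidden information along a chain appears in the work of Czeizler and Kari on inverse neighbourhoods \cite{CK}. Permutive rules and rewriting next to markers go back to Hedlund \cite{Hed}.

\section{The matrix point of view}
In this section we set up the notation and recall the upper bound. We write $[i,j]=\{i,\ldots,j\}$. Composing with a shift does not change the orphans, so the neighbourhood of a cellular automaton of range $r$ may be any interval of at most $r$ cells.

The \emph{de Bruijn graph} of order $r-1$ over $A$ has vertex set $A^{r-1}$, and each word $a_{1}\ldots a_{r}$ is an edge from $a_{1}\ldots a_{r-1}$ to $a_{2}\ldots a_{r}$. All in-degrees and out-degrees equal $|A|$. We use two classical facts.
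\begin{itemize}
\item Every de Bruijn graph has a Hamiltonian cycle \cite{dB}. In particular, for every alphabet $B$ and every $s\ge 1$ there is a word of length $|B|^{s}+s-1$ whose factors of length $s$ are all distinct.
\item The edges of a digraph with all in-degrees and out-degrees equal to $d$ can be partitioned into $d$ sets, each defining a permutation of the vertices \cite{Konig}.
\end{itemize}
Given $F$, label the edge $a_{1}\ldots a_{r}$ by $f(a_{1},\ldots,a_{r})$. For $w\in A^{*}$ let $\pi(w)$ be the $N\times N$ matrix counting the paths labelled $w$ between any two vertices. Then $\pi$ is a morphism, and $w$ is an orphan if and only if $\pi(w)=0$. We include a proof of the following bound in the form we need.

\begin{prop}\cite{KVZ}\label{prop: upper}
A non-surjective cellular automaton has an orphan of length at most $N^{2}$.
\end{prop}
\begin{proof}
Let $\one$ be the all-ones column vector, and let $V_{j}\subseteq\mathbb{R}^{N}$ be the affine hull of $\{\pi(w)\one: |w|\le j\}$. Since $V_{j+1}$ is the affine hull of $\one$ and the sets $\pi(a)V_{j}$, $a\in A$, this chain is constant from its first repetition on. Hence $V_{N}$ contains every $\pi(w)\one$, and so it contains $0$.

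Let $x$ be a row vector with $x\one>0$. Then $x$ is not constant on $V_{N}$, so $x\pi(w)\one\neq x\one$ for some $w$ of length $j\le N$. The average of $x\pi(u)\one$ over $u\in A^{j}$ is $x\one$, because $q^{j}$ paths of length $j$ leave each vertex. Thus $x\pi(u)\one<x\one$ for some $u\in A^{j}$. Starting from $x=\one^{T}$ and replacing $x$ by $x\pi(u)$ at most $N$ times, we bring the non-negative integer $x\one$ from $N$ to $0$.
\end{proof}

\section{Nets and links}
The packing number $D(2,t,n)$ is the largest size of a family of $t$-subsets of an $n$-set in which any two members share at most one point. Counting pairs gives $D(2,t,t^{2})\le t(t+1)$. We need packings that come with a map moving their members. Let $R$ be a commutative ring with $t\ge 2$ elements, put $P=R^{2}$, and write $b=(b_{1},b_{2})$ for $b\in P$.

\begin{defn}
A \emph{net of depth} $e\ge 2$ on $P$ consists of additive subgroups $U_{0},\ldots,U_{e}$ and an additive automorphism $T$ of $P$ such that
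$$
U_{0}=\{b: b_{1}=0\},\qquad U_{e}=\{b: b_{2}=0\},\qquad T(U_{i})=U_{i+1}\ \text{ for } i<e,
$$
and $P=U_{i}\oplus U_{j}$ for $i\neq j$. The cosets of $U_{i}$ are the \emph{lines of class} $i$.
\end{defn}

Lines of different classes meet in exactly one point. Hence the $t(e+1)$ lines form a packing, and $e\le t$. Over a field equality is attained by the Singer cycle \cite{Singer}.

\begin{lemma}\label{lem: nets}
There is a net of depth $2$ for $R=\Z_{t}$, and a net of depth $t$ for $R=\F_{t}$.
\end{lemma}
\begin{proof}
For $\Z_{t}$ take $U_{1}=\{b: b_{1}+b_{2}=0\}$ and $T(b)=(-b_{2},b_{1}+b_{2})$. For $\F_{t}$ let $\omega$ be a primitive element of $\F_{t^{2}}$. The one-dimensional subspaces $U_{i}=\omega^{i}\F_{t}$, $i\in[0,t]$, are distinct. Identify $b$ with $b_{1}\omega^{t}+b_{2}$, and let $T$ be the multiplication by $\omega$.
\end{proof}

A \emph{link} is one of the following three maps $\kappa:P\times P\to P$:
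$$
\text{\emph{reset}: }(b,b')\mapsto (b_{2},b'_{1}),\qquad
\text{\emph{carry}: }(b,b')\mapsto b'-b,\qquad
\text{\emph{twist}: }(b,b')\mapsto b'-T(b).
$$
Given links $\kappa_{1},\ldots,\kappa_{L}$ and \emph{outputs} $d_{1},\ldots,d_{L}\in P$, we consider the system
\begin{equation}\label{eq: system}
\kappa_{j}(b^{j-1},b^{j})=d_{j},\qquad j\in[1,L],
\end{equation}
in the unknowns $b^{0},\ldots,b^{L}\in P$. Both lower bounds rest on the following lemma.

\begin{lemma}\label{lem: links}
For a net of depth $e$ the following facts hold.
\begin{itemize}
\item[(a)] Suppose that every stretch of consecutive links without a reset contains fewer than $e$ twists. Then for all outputs and all $\alpha,\beta\in R$, system (\ref{eq: system}) has a solution with $b^{0}_{1}=\alpha$ and $b^{L}_{2}=\beta$.
\item[(b)] Suppose that there are no resets, exactly $e$ twists, and all outputs are zero. Then every solution with $b^{0}_{1}=0$ has $b^{L}_{2}=0$.
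\end{itemize}
\end{lemma}
\begin{proof}
Let $X_{j}$ be the set of values of $b^{j}$ allowed by $b^{0}_{1}=\alpha$ and the first $j$ equations. Under the hypothesis of (a), we claim that $X_{j}$ is a line whose class is the number of twists since the last reset (or since the beginning). This number is less than $e$.

The claim holds for $X_{0}$. A carry gives $X_{j}=X_{j-1}+d_{j}$, and a twist gives $X_{j}=T(X_{j-1})+d_{j}$. Consider a reset with output $(\gamma,\delta)$. The line $X_{j-1}$ meets the line $\{b: b_{2}=\gamma\}$, which has class $e$, so $X_{j}=\{b: b_{1}=\delta\}$ has class $0$. This proves the claim. Finally $X_{L}$ meets $\{b: b_{2}=\beta\}$, which gives (a). In case (b) we have $b^{L}=T^{e}(b^{0})\in T^{e}(U_{0})=U_{e}$.
\end{proof}

\section{Main result}
We first treat alphabets that are large enough to carry a copy of $P$ on a separate track. For an arbitrary alphabet we then place the points of $P$ in a sparse set of cells.

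\subsection{Fixed range}
\begin{theorem}\label{theo: fixed range}
Let $t$ be a prime power, let $m,r\ge 2$, and put $M=m^{r-1}$. Then
$$
\Orph(t^{2}m,r)\ge M\bigl((t-1)(M-1)+1\bigr).
$$
\end{theorem}
\begin{proof}
Take a net of depth $t$ on $P=\F_{t}^{2}$. Let $\Gamma$ be the de Bruijn graph of order $r-1$ over $\Z_{m}$, which has $M$ vertices. Give the label $1$ to the edges of a Hamiltonian cycle. Partition the other edges into $m-1$ permutations and label these by the other elements of $\Z_{m}$. We write $\lab(\eta)$ for the label of an edge $\eta$.

The Hamiltonian cycle contains a path $a0^{r-2}\to 0^{r-1}\to 0^{r-2}a'$ with $a,a'\neq 0$. The edge $\varepsilon=a0^{r-2}a'$ joins the ends of this path, and $\lab(\varepsilon)\neq 1$. Replacing the path by $\varepsilon$, we obtain a cycle $C$ of length $M-1$ on which $\varepsilon$ is the only edge not labelled $1$. We attach a link $\kappa_{\eta}$ to each edge $\eta$: a twist to $\varepsilon$, a carry to the other edges of $C$, and a reset to all the remaining edges. On the alphabet $\Z_{m}\times P$ we define the local rule
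$$
f\bigl((a_{1},b^{1}),\ldots,(a_{r},b^{r})\bigr)=\bigl(\lab(\eta),\,\kappa_{\eta}(b^{r-1},b^{r})\bigr),\qquad \eta=a_{1}\ldots a_{r}.
$$

Consider a word $y=(c_{1},d_{1})\ldots(c_{L},d_{L})$. From each vertex $v$ of $\Gamma$ there is a unique path $\gamma_{v}$ labelled $c_{1}\ldots c_{L}$. Since labels act as permutations, two different paths are never at the same vertex at the same time. The first track of a preimage of $y$ spells some $\gamma_{v}$. The only condition on its second track is system (\ref{eq: system}), with the links along $\gamma_{v}$ and the outputs $d_{1},\ldots,d_{L}$. Hence $y$ is an orphan if and only if all these $M$ systems are unsolvable.

Call \emph{critical} the path that starts with $\varepsilon$, follows $C$, and ends with its $t$-th passage through $\varepsilon$. It has $(t-1)(M-1)+1$ edges.

We first show that an orphan exists. The graph $\Gamma$ is strongly connected, and every vertex has an incoming and an outgoing reset edge. Thus, given $y$ and $v$, we can extend $y$ so that $\gamma_{v}$ goes on to traverse a reset edge with output $(0,0)$, then the critical path with zero outputs, and then a reset edge with output $(1,0)$. By Lemma \ref{lem: links}(b) the system of $v$ is now unsolvable, and it stays so under further extensions. Doing this for each $v$ in turn gives an orphan.

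Now let $y$ be any orphan. By Lemma \ref{lem: links}(a) each $\gamma_{v}$ contains $t$ twists with no reset in between. So it traverses the critical path during some interval of steps $I_{v}\subseteq[1,L]$. We claim that these intervals are pairwise disjoint. Otherwise there are $v\neq v'$ such that the first step $j$ of $I_{v'}$ belongs to $I_{v}$. At step $j$ the path $\gamma_{v'}$ uses $\varepsilon$, so $c_{j}\neq 1$. At the same step $\gamma_{v}$ uses an edge of $C$ labelled $c_{j}$, which must also be $\varepsilon$. This is impossible for two different paths. Therefore $L\ge\sum_{v}|I_{v}|$, which is the bound in the statement.
\end{proof}

\subsection{Fixed alphabet}
Let $A=\Z_{q}$, $q\ge 2$, and take a net of depth $2$ on $P=A^{2}$. Fix an integer $s\ge 3$. Our automaton will be a composition $G\circ H$. The factor $H$ applies the links, and $G$ plays the role of the labelling of $\Gamma$. The point to watch is that the ranges of $G$ and $H$ must not add up.

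Put $\mu=0^{s}1$. Distinct occurrences of $\mu$ do not overlap. A \emph{slot} of $x\in A^{\Z}$ is a pair of cells $(j,j+1)$ such that $x_{j-1}=1$ and an occurrence of $\mu$ starts at $j+2$. The \emph{skeleton} of $x$ is obtained by writing a new symbol $*$ in all the cells of the slots.

\begin{lemma}\label{lem: skeleton}
Distinct slots are disjoint. Changing the contents of slots changes neither the skeleton nor the set of occurrences of $\mu$.
\end{lemma}
\begin{proof}
Distinct slots start at least $s+1$ cells apart. Hence they are disjoint, and the cell preceding a slot lies in no slot. An occurrence of $\mu$ meeting the slot $(j,j+1)$ would end at $j$ or $j+1$, and this would force $x_{j-1}=0$. So the cells that witness a slot or an occurrence of $\mu$ lie outside all slots. Therefore the old slots and occurrences survive the change. By the same fact for the new configuration, its slots and occurrences are witnessed by unchanged cells, so they were already present.
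\end{proof}

Let $B=(A^{s-1}1)^{s}$, a set of $q^{s(s-1)}$ words of length $s^{2}$. The \emph{frame} of $p\in B$ is the word ${*}{*}\mu p$. We put
$$
\lambda=s^{2}+s+3,\qquad E=|B|^{s}=q^{s^{3}-s^{2}},
$$
so that frames have length $\lambda$. In a concatenation of frames, whether the stars are filled with letters or deleted, $\mu$ occurs only at the displayed places. Fix a sequence $p_{0},\ldots,p_{E+s-2}$ of elements of $B$ whose $E$ blocks of $s$ consecutive terms are distinct.

We say that a cell $j$ of $x$ has \emph{index} $i\in[0,E-2]$ if the skeleton of $x$ on $[j-(s-1)\lambda,\,j+2\lambda-1]$ consists of the frames of $p_{i},\ldots,p_{i+s}$. In this case slots start at $j$ and at $j+\lambda$. The configuration $H(x)$ is obtained by replacing, simultaneously for all the indexed cells $j$, the pair $(x_{j+1},x_{j+\lambda})$ with
$$
\kappa\bigl((x_{j},x_{j+1}),(x_{j+\lambda},x_{j+\lambda+1})\bigr),
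$$
where $\kappa$ is a twist if the index is $0$ or $E-2$, and a carry otherwise. No cell is rewritten twice, and only cells of slots are rewritten. So $x$ and $H(x)$ have the same skeleton. Moreover,
\begin{equation}\label{eq: window}
H(x)_{n}\ \text{ depends only on the cells of $x$ in }\ [n-(s+1)\lambda,\,n+3\lambda].
\end{equation}
A word over $A$ is \emph{fatal} if it is obtained from the concatenation of the frames of $p_{1},\ldots,p_{E+s-3}$ by filling the stars. Fatal words have length $\ell=(E+s-3)\lambda$.

\begin{prop}\label{prop: fatal}
The cellular automaton $H$ is not surjective, and each of its orphans has a fatal factor.
\end{prop}
\begin{proof}
Call \emph{run} a maximal sequence $j,j+\lambda,j+2\lambda,\ldots$ of indexed cells. By the choice of the $p_{i}$, the indices along a run are consecutive integers. A run of $L$ cells involves $L+1$ slots, and different runs involve different slots. If $b^{0},\ldots,b^{L}$ are the contents of these slots, then $H$ keeps $b^{0}_{1}$ and $b^{L}_{2}$, and it writes the outputs of the $L$ links in the other $2L$ cells.

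Let $z$ consist of the frames of $p_{0},\ldots,p_{E+s-2}$, surrounded by $1$'s, with the last star filled by $1$ and all the other stars by $0$. A preimage of $z$ has the same skeleton, hence a run with exactly two twists. On this run all outputs are zero, $b^{0}_{1}=0$ and $b^{L}_{2}=1$. This contradicts Lemma \ref{lem: links}(b), so $H$ is not surjective.

Now let $w$ be a word with no fatal factor, and let $z$ be $w$ surrounded by $1$'s. Suppose that a run of $z$ contains both the indices $0$ and $E-2$. Then the skeleton of $z$ contains the frames of $p_{0},\ldots,p_{E+s-2}$ consecutively. The zeros of the first and of the last frame lie in $w$, so $w$ has a fatal factor, a contradiction. Hence each run has at most one twist. By Lemma \ref{lem: links}(a) we can refill the slots of each run so that the links produce the values prescribed by $z$. By Lemma \ref{lem: skeleton} the resulting configuration $x$ has the same runs as $z$, and so $H(x)=z$. Thus $w$ is not an orphan.
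\end{proof}

We now define $G$ by means of a shift register that discards the contents of the slots early. Put
$$
k=(s+3)\lambda,\qquad h=\left\lceil (k+2)\frac{s+1}{s-1}\right\rceil .
$$
Since $s\ge 3$ we have $h\le(2s+7)\lambda$, and therefore
\begin{equation}\label{eq: length}
\ell-h-\lambda\ge(E-s-11)\lambda\ge E\lambda/2 .
\end{equation}
A \emph{state} of the register is a word $v=v_{1}\ldots v_{k}\in A^{k}$. Its \emph{outgoing position} $o(v)$ is $k-s-2$ if $\mu$ is a factor of the last $s+2$ letters of $v$, and it is $1$ otherwise. On input $a\in A$ the register deletes the letter in position $o(v)$ and appends $a$. It also emits the letter
$$
\out(v,a)=a+v_{o(v)}+g(v_{2}\ldots v_{k-s-3}),
$$
where the function $g:A^{k-s-4}\to A$ will be chosen below. Call a cell $n$ of the input \emph{marked} if an occurrence of $\mu$ starts at $n+1$ or $n+2$. The cells of slots are marked.

\begin{lemma}\label{lem: register}
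For every choice of $g$ the following facts hold.
\begin{itemize}
\item[(a)] For each state $v$ and each word $y$ there is a unique input $w_{v}$ which, read from $v$, emits $y$. For fixed $y$, the map sending $v$ to the state reached is a permutation of $A^{k}$.
\item[(b)] After reading at least $h$ cells, the last being $n$, the state consists of the last $k-s-3$ unmarked cells before $n-s-2$, followed by the cells in $[n-s-2,n]$. It depends only on the last $h$ input letters. Every state $v$ is reached in this way by some word $u_{v}\in A^{h}$.
\end{itemize}
\end{lemma}
\begin{proof}
It is enough to prove (a) for a single letter. The map $a\mapsto\out(v,a)$ is a bijection. The new state shows $a$ and the last $s+2$ letters of $v$, hence $o(v)$, hence all the letters of $v$ except $v_{o(v)}$. Since $g$ does not read that position, the emitted letter determines $v_{o(v)}$. So the map on states is injective.

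An input cell is in position $k-s-2$ when $s+2$ further cells have been read. It is deleted from there exactly when it is marked. All the other cells leave from position $1$, in their order of arrival. Among $h$ consecutive cells at most $2h/(s+1)+2$ are marked, so at least $k$ are not. This gives the first two statements of (b). The last one holds because, by (a), every state has a predecessor.
\end{proof}

By (b), the register defines a cellular automaton $G$: the letter $G(z)_{n}$ is the one emitted on reading $z_{n}$ after $z_{n-h}\ldots z_{n-1}$.

Number the cells of a fatal word from $1$ to $\ell$. We call $n\in[h+1,\ell]$ \emph{rigid} if neither $n$ nor $n-s-3$ is the position of a star. Among $\lambda$ consecutive elements of $[h+1,\ell]$ at most four are not rigid.

\begin{lemma}\label{lem: signature}
The function $g$ can be chosen so that, for every fatal word and every rigid $n$, the letter emitted on reading cell $n$ is $1$ if $n\le h+\lambda$, and $0$ otherwise. Moreover, all fatal words lead to the same state.
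\end{lemma}
\begin{proof}
Let $K=\mu p_{1}\mu p_{2}\ldots\mu p_{E+s-3}$. A factor of $K$ of length at least $(s+1)\lambda$ contains $s$ consecutive words $\mu p_{i}$, so it occurs only once in $K$.

Let $n$ be rigid, and let $v$ be the state before cell $n$ is read. The occurrences of $\mu$ in a fatal word mark exactly the stars. By Lemma \ref{lem: register}(b) we get $o(v)=1$, and $v_{1}\ldots v_{k-s-2}$ is the factor of $K$ ending at the letter that corresponds to cell $n-s-3$. In particular the input letter, the letter $v_{1}$ and the argument of $g$ depend only on $n$. The argument has length $k-s-4\ge(s+1)\lambda$, so it is different for different rigid $n$. Hence we may prescribe the emitted letters independently. The last statement follows from Lemma \ref{lem: register}(b), since there is no star among the last $s+3$ cells.
\end{proof}

\begin{theorem}\label{theo: fixed alphabet}
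With $g$ as in Lemma \ref{lem: signature}, the cellular automaton $F=G\circ H$ has range at most $h+3\lambda+1$. It is not surjective, and all its orphans have length at least $q^{2s^{3}}$.
\end{theorem}
\begin{proof}
Let $z=H(x)$. By Lemma \ref{lem: register}(b), the letter $G(z)_{n}$ is determined by the occurrences of $\mu$ and the unmarked cells of $z$ in $[n-h,n-1]$, together with the cells of $z$ in $[n-s-3,n]$. By Lemma \ref{lem: skeleton}, the occurrences of $\mu$ and the unmarked cells are the same in $x$ and in $z$. By (\ref{eq: window}) and $h\ge (s+3)\lambda$, the cells of $z$ in $[n-s-3,n]$ depend only on the cells of $x$ in $[n-h,n+3\lambda]$. This gives the bound on the range.

Given a word $y$ and a state $v$, we can extend $y$ so that $w_{v}$ is extended by an orphan of $H$. Doing this for each state in turn, we obtain a word $y$ for which every $w_{v}$ contains an orphan of $H$. If $y$ occurs in $G(z)$, then some $w_{v}$ occurs in $z$. Hence $y$ is an orphan of $F$.

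Now let $y$ be any orphan of $F$, of length $L$. For each state $v$ the word $u_{v}w_{v}$ is an orphan of $H$, since an occurrence of it in $z$ gives an occurrence of $y$ in $G(z)$. Number its cells from $1-h$ to $L$. By Proposition \ref{prop: fatal} it has a fatal factor, say on $[\tau_{v}+1,\tau_{v}+\ell]$, with $-h\le\tau_{v}\le L-\ell$. The $q^{k}$ integers $\tau_{v}$ are distinct. Indeed, all fatal words lead to the same state, while the prefixes of $y$ act as permutations.

We claim that no difference $d=\tau_{v'}-\tau_{v}$ lies in $[\lambda,\ell-h-\lambda]$. Suppose that one does. Since $\lambda>8$, there is $n\in[h+1,h+\lambda]$ such that both $n$ and $n+d$ are rigid. By Lemma \ref{lem: signature}, the letter of $y$ in position $\tau_{v'}+n=\tau_{v}+(n+d)$ is both $1$ and $0$, a contradiction.

Thus any $\ell-h-\lambda$ consecutive integers include at most $\lambda$ of the $\tau_{v}$. The interval $[-h,L-\ell]$ is covered by at most $L/(\ell-h-\lambda)$ intervals of that length. By (\ref{eq: length}) and $k\ge s^{3}+4s^{2}$ we get
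$$
L\ge \frac{q^{k}(\ell-h-\lambda)}{\lambda}\ge\frac{q^{k}E}{2}\ge q^{2s^{3}}.
$$
\end{proof}

The main result now follows.

\begin{proof}[Proof of Theorem \ref{theo: main}]
The upper bounds are Proposition \ref{prop: upper}. For $q=4m$ the first lower bound is trivial if $m=1$. Otherwise it is Theorem \ref{theo: fixed range} with $t=2$, which gives $M^{2}=(q/4)^{2(r-1)}$. For $r=2$ and $m\ge 8$ we have $m^{2}>8m-1=2q-1$.

For the second lower bound, note that $h+3\lambda+1=s^{3}+O(s^{2})$ does not depend on $q$. For large $r$ take the largest $s\ge 3$ for which this number is at most $r$. Then $s^{3}\ge r-O(r^{2/3})$, and Theorem \ref{theo: fixed alphabet} applies. The finitely many remaining values of $r$ are covered by increasing $c$.
\end{proof}

\section{Conclusion and open problems}
In terms of $N=q^{r-1}$, the bound $N^{2}$ is attained up to a constant factor for every fixed range, along the alphabets of size divisible by $4$. It is attained up to a factor $N^{o(1)}$ for every fixed alphabet, including the binary one. For range $2$ the best constant lies between $1/16$ and $1$, and we have not determined it.

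Theorem \ref{theo: fixed range} needs a square factor in the size of the alphabet, while Theorem \ref{theo: fixed alphabet} needs a large range. So a linear bound may still hold in the following case.
\begin{prob}
What is the order of $\Orph(q,2)$ when $q$ is prime?
\end{prob}
For a fixed alphabet the loss comes from the cells spent on markers and slots.
\begin{prob}
Is $\Orph(2,r)=\Theta(4^{r})$?
\end{prob}
Two other witnesses of non-surjectivity are considered in \cite{KVZ}. A word is \emph{unbalanced} if its number of preimages differs from $N$, and for range $2$ there is always one of length $O(q)$. In the automaton of Theorem \ref{theo: fixed range} with $t=r=2$, consider a word of length less than $q/4$. By Lemma \ref{lem: links}(a), each of its $q/4$ linear systems is solvable for all outputs, so each has exactly four solutions. The word is therefore balanced, and the order $O(q)$ is attained as well.

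A \emph{diamond} is a pair of distinct paths in the de Bruijn graph with the same label and the same endpoints. Our construction does not decide whether the bound of \cite{KVZ} for diamonds is tight.
\begin{prob}
Can the bound $O(q^{3/2})$ for the shortest diamond of a non-surjective cellular automaton of range $2$ be lowered to $O(q)$?
\end{prob}

\end{document}
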